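# The top of the spectrum of the Garside normal-form matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be Dehornoy's matrix counting normal sequences of simple $n$-strand braids, and let $j$ be the first positive zero of $J_0$. We prove that the spectral radius of $M_n$ is asymptotic to $C\,n!\,(4/j^2)^n$ with $C$ explicit, which answers a question of Dehornoy. We estimate the number of divisors of $\Delta_n^d$ uniformly in $d$. For every fixed $r$, we find the asymptotics of the $r$ largest eigenvalues of $M_n$ and prove that they are real and simple for large $n$.

## 1. Introduction

Let $M_n$ be the matrix indexed by $\mathfrak S_n$ whose $(\sigma,\tau)$-entry is $1$ if $\operatorname{Des}(\tau^{-1})\subseteq\operatorname{Des}(\sigma)$, and $0$ otherwise. Let $b_{n,d}$ be the number of positive $n$-strand braids whose Garside normal form has length at most $d$, that is, the number of divisors of $\Delta_n^d$. Then $b_{n,d}$ is the sum of the entries of $M_n^{d-1}$ [D].

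The spectral radius $\rho_n$ of $M_n$ is therefore the growth rate of the braid monoid with respect to the simple braids. It is also that of the braid group, since the ball of radius $d$ contains $\operatorname{Div}(\Delta_n^d)$ and is contained in $\bigcup_{k=0}^d\Delta_n^{-k}\operatorname{Div}(\Delta_n^d)$.

### Previous results

Dehornoy [D] reduced $M_n$ to a matrix indexed by the partitions of $n$ and tabulated $\rho_n$ for $n\le 8$. He asked for the asymptotic behaviour of $\rho_n$ [D, §3.4]. He also conjectured that the nonzero spectrum of $M_n$ consists of that of $M_{n-1}$ together with new simple eigenvalues. Hivert, Novelli and Thibon [HNT] proved that the characteristic polynomial of $M_{n-1}$ divides that of $M_n$. Their theorem does not address the size or simplicity of the eigenvalues.

For $d=2$, Dehornoy deduced from work of Carlitz, Scoville and Vaughan [CSV] that $\sum_n b_{n,2}z^n/n!^2=1/J_0(2\sqrt z)$. Submultiplicativity gives $\rho_n\le b_{n,2}^{1/2}$. In the other direction, Kolpakov and Rivin [KR, §7] recently constructed at least $(E_n^2/n!)^d$ normal sequences of length $d$, where $E_n$ is the Euler zigzag number. These results give
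$$
n!\,(0.405\ldots)^n\ll\rho_n\ll n!\,(0.831\ldots)^n .
$$
I know of no sharper estimate in the literature, and of no asymptotic formula for $b_{n,d}$ as $n\to\infty$ for any $d\ge3$.

### New results

Let $j=2.40482\ldots$ be the first positive zero of $J_0$. Write $J_m$ for $J_m(j)$, and put
$$
s=\frac j2,\qquad \zeta=s^2=1.44579\ldots,\qquad A=\frac1{sJ_1},\qquad C=\frac A{\sqrt e}=0.9716\ldots
$$

**Theorem 1.** *As $n\to\infty$,*
$$
\rho_n=C\,n!\,\zeta^{-n}\bigl(1+O(1/n)\bigr),
$$
*and, uniformly in all $d\ge2$,*
$$
b_{n,d}=\sqrt e\;n!\,\rho_n^{\,d-1}\bigl(1+O(1/n)\bigr).
$$
*In particular, $b_{n,d}\sim\sqrt e\,C^{d-1}\,n!^d\,\zeta^{-n(d-1)}$ whenever $2\le d=o(n)$.*

Thus the ratio $\rho_n/(n\rho_{n-1})$ tabulated in [D] tends to $4/j^2=0.6916\ldots$, which is close to but different from $\log2$. For $n=5,6,7,8$, the values in [D] give $\rho_n\zeta^n/n!\approx0.985,\ 0.982,\ 0.980,\ 0.979$.

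To describe the other eigenvalues, set
$$
D_m=\det(J_{a-b})_{0\le a,b<m},\qquad 
\gamma_k=\frac{A\,\zeta^{k+1}}{k+1}\,\frac{D_{k+2}}{D_{k+1}}\quad(k\ge1).
$$
We show in Section 2 that these numbers are well defined and nonzero. The first three are
$$
\gamma_1=\zeta,\qquad\gamma_2=\frac{\zeta(4\zeta+1)}6,\qquad\gamma_3=\frac{3\zeta^2(2\zeta-1)}{4\zeta+1}.
$$
For a partition $\kappa$ and a sequence $x=(x_k)_{k\ge1}$, write $x^\kappa=\prod_i x_{\kappa_i}$ and $|\kappa|=\sum_i\kappa_i$.

**Theorem 2.** *Fix $k\ge0$. For all large $n$, the matrix $M_n$ has distinct, real, algebraically simple eigenvalues $\lambda_\kappa(n)$, indexed by the partitions with $|\kappa|\le k$, such that*
$$
\lambda_\kappa(n)\sim C\,n!\,\zeta^{-n}\,\frac{\gamma^\kappa}{n^{|\kappa|}} .
$$
*All its other eigenvalues are $O(n!\,\zeta^{-n}n^{-k-1})$.*

So for each $r$, the $r$ eigenvalues of largest modulus are real and simple once $n$ is large. This proves the simplicity in Dehornoy's conjecture at the top of the spectrum. Simplicity for the whole spectrum is not proved here.

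Combining Theorem 2 with [HNT] gives $\lambda_{\kappa\cup(1)}(n)=\lambda_\kappa(n-1)$ for large $n$. The new eigenvalues in this range are those for which $\kappa$ has no part equal to $1$.

### Plan and notation

Section 2 shows that the $\gamma_k$ are multiplicatively independent, using the discrete Painlevé II equation and the transcendence of $j$. Section 3 expresses $M_n$ in the power-sum basis. Section 4 brings the resulting matrix to the form $NQNB$, where $N$ is diagonal with entries $n^{-|\kappa|/2}$ and $Q,B$ have Gaussian limits. Sections 5 and 6 deduce the theorems.

If $\kappa$ has $m_k$ parts equal to $k$, put
$$
\ell(\kappa)=\sum_k m_k,\qquad \kappa!=\prod_k m_k!,\qquad w(\kappa)=|\kappa|+\ell(\kappa).
$$
Let $\mathcal P_n=\{\kappa:w(\kappa)\le n\}$. There are at most $2^r$ partitions of size at most $r$, counting $\varnothing$. The letter $K$ denotes constants independent of $n$ and of the matrix indices.

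## 2. The constants $\gamma_k$

Define $v_m\in\mathbb Q(z)$ by $v_2=1$, $v_3=1/2$ and, for $m\ge3$,
$$
v_{m+1}+v_{m-1}=
\begin{cases}
\dfrac{m\,v_m}{v_m^2+z}& m\text{ odd},\\[2ex]
\dfrac{m\,v_m}{v_m^2-1}& m\text{ even}.
\end{cases}\tag{1}
$$
With $H_h=1+\frac12+\dots+\frac1h$, induction shows that all $v_m$ are well defined and regular at $0$, with
$$
v_{2h}(0)=2hH_h-1,\qquad v_{2h+1}(0)=\frac1{2H_h}.\tag{2}
$$
For $m\ge3$, put $R_m=1+v_m^2/z$ if $m$ is odd, and $R_m=1-v_m^2$ if $m$ is even. By (2), these are nonzero rational functions.

**Lemma 3.** *For each $m\ge3$ there is a real $z_m\neq0$ at which $R_m$ vanishes while $R_3,\dots,R_{m-1}$ are finite and nonzero.*

*Proof.* **Even $m$.** We construct $z_m>0$ with the following properties.

- On $[0,z_m]$, the functions $v_2,\dots,v_m$ are finite, and $v_l>1$ for even $l$ with $4\le l<m$.
- We have $v_m>1$ on $[0,z_m)$, and $v_m(z_m)=1$.

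This suffices, because then $R_l(z_m)\geq1$ for odd $l<m$.

Since $v_4=(5-4z)/(1+4z)$, we take $z_4=1/2$. Suppose that $z_m$ is constructed. By (1) and (2), $v_{m+1}$ and $v_{m+2}$ are finite on $[0,z_m)$. As $z\uparrow z_m$, we have $v_{m+1}\to+\infty$, and hence $v_{m+2}\to-1$. Since $v_{m+2}(0)>1$, we can take for $z_{m+2}$ the least solution of $v_{m+2}=1$ in $(0,z_m)$.

**Odd $m=2h+1$.** Put $z=-t^2$. We construct $t_m>0$ with the following properties.

- For $t\in[0,t_m]$, the functions $v_2,\dots,v_m$ are finite, $v_l>1$ for even $l$ with $4\le l<m$, and $v_l>t$ for odd $l$ with $3\le l<m$.
- We have $v_m>t$ on $[0,t_m)$, with equality at $t_m$.
- We have $v_m(v_{m-1}+1)\le h$ on $[0,t_m]$.

Then $z_m=-t_m^2$ is as required.

Take $t_3=1/2$. Suppose that $t_m$ is constructed. On $[0,t_m)$, the function $v_{m+1}$ is finite, and
$$
v_{m+1}\ge\frac{2h+1}{v_m}-\Bigl(\frac h{v_m}-1\Bigr)=1+\frac{h+1}{v_m}>1 .
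$$
Hence $v_{m+2}$ is finite there, and
$$
v_{m+2}=\frac{h+1}{v_{m+1}+1}+\frac{h+1}{v_{m+1}-1}-v_m\le\frac{h+1}{v_{m+1}+1}.
$$
As $t\uparrow t_m$, we have $v_{m+1}\to+\infty$, and hence $v_{m+2}\to-t_m$. Since $v_{m+2}(0)>0$, we can take for $t_{m+2}$ the least solution of $v_{m+2}=t$ in $(0,t_m)$. ∎

We need two classical facts.

**(a)** By Siegel's theorem [Si], $J_0$ takes transcendental values at nonzero algebraic numbers. Hence $\zeta$ is transcendental, and every nonzero element of $\mathbb Q(z)$ is finite and nonzero at $\zeta$.

**(b)** Let $I_m$ be the modified Bessel function, and put
$$
\tau_m(t)=\det\bigl(I_{a-b}(t)\bigr)_{0\le a,b<m},\qquad 
\xi_m(t)=\frac{\det\bigl(I_{a-b+1}(t)\bigr)_{0\le a,b<m}}{\tau_m(t)}.
$$
Then, for $m\geq2$,
$$
\frac{\tau_{m+1}\tau_{m-1}}{\tau_m^2}=1-\xi_m^2,\qquad
\xi_{m+1}+\xi_{m-1}=\frac{2m}{t}\,\frac{\xi_m}{1-\xi_m^2}.\tag{3}
$$
The first identity is Desnanot–Jacobi. The second is the discrete Painlevé II equation of Periwal and Shevitz [PS] for the Verblunsky coefficients $(-1)^{m-1}\xi_m$ of the weight $e^{t\cos\theta}$; see [VA, Theorem 4.8]. Both hold for $t>0$, and hence as identities of meromorphic functions.

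**Proposition 4.** *We have $D_m\ne0$ for all $m\ge2$. The numbers $\gamma_1,\gamma_2,\dots$ are multiplicatively independent. In particular, the real numbers $\gamma^\kappa$ are nonzero and pairwise distinct.*

*Proof.* From $J_0=0$ and the Bessel recurrence, $J_2=J_1/s$ and $J_3=(2/\zeta-1)J_1$. Thus $D_2=J_1^2$ and $D_3=2J_1^3/s$ are nonzero.

Put $t_0=ij$ and $u=2/t_0$, so that $u^2=-1/\zeta$. Since $I_m(t_0)=i^mJ_m$, we have $\tau_m(t_0)=D_m$. Direct evaluation gives $\xi_2(t_0)=-1$ and $\xi_3(t_0)=u/2$.

By (a), each $R_m(\zeta)$ is finite and nonzero. Comparing (3) with (1), induction on $m\ge3$ now gives
$$
\xi_m(t_0)=\begin{cases}u\,v_m(\zeta)&m\text{ odd},\\-v_m(\zeta)&m\text{ even},\end{cases}
\qquad
\frac{D_{m+1}D_{m-1}}{D_m^2}=R_m(\zeta)\ne0 .
$$
It follows that $\gamma_k=\Gamma_k(\zeta)$, where
$$
\Gamma_k(z)=\frac{2z^k}{k+1}\,R_3(z)\cdots R_{k+1}(z).
$$

Suppose that $\gamma_1^{a_1}\cdots\gamma_k^{a_k}=1$ with integers $a_i$ and $a_k\ne0$. By (a), $\Gamma_1^{a_1}\cdots\Gamma_k^{a_k}=1$ identically. This is impossible if $k=1$. If $k\ge2$, Lemma 3 shows that the product has a zero or a pole at $z_{k+1}$, a contradiction. ∎

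## 3. The matrix in the power-sum basis

Let $h,e,p$ denote the complete, elementary and power-sum symmetric functions, $\langle\,,\rangle$ the Hall inner product, and $\omega$ the usual involution [St, Ch. 7]. The operator $T$ below, and the description of its kernel as the reciprocal of a Bessel-type series, come from [HNT, §4].

Define polynomials $h_r(x)$ and $G_n(x,y)$ by
$$
\sum_{r\ge0} h_r(x)u^r=\exp\Bigl(u+\sum_{k\ge1}x_ku^{k+1}\Bigr),
$$
$$
F(z;x,y)=\sum_{r\ge0}(-z)^rh_r(x)h_r(y),\qquad G_n(x,y)=[z^n]\frac1{F(z;x,y)}.
$$
Put $c_k=(-1)^k/(k+1)$. Define a symmetric matrix $G$ and a diagonal matrix $W$, both indexed by $\mathcal P_n$, by
$$
G_{\kappa\mu}=[x^\kappa y^\mu]\,G_n,\qquad W_{\kappa\kappa}=(n-w(\kappa))!\;\kappa!\;c^\kappa .
$$

**Lemma 5.** *The matrices $M_n$ and $GW$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Moreover $b_{n,d}=n!\,\bigl((GW)^{d-1}\bigr)_{\varnothing\varnothing}$.*

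*Proof.* Identify compositions $\alpha$ of $n$ with subsets of $\{1,\dots,n-1\}$. Let $r_\alpha$ be the ribbon Schur function, so that $h_\alpha=\sum_{\beta\subseteq\alpha}r_\beta$ and $p_1^n=\sum_\alpha r_\alpha$. By Gessel's theorem ([G]; [St, §7.23]), $\langle r_\beta,r_\alpha\rangle$ is the number of $\sigma$ with $\operatorname{Des}(\sigma^{-1})=\beta$ and $\operatorname{Des}(\sigma)=\alpha$.

On symmetric functions of degree $n$, define $Tf=\sum_\alpha\langle f,r_\alpha\rangle h_\alpha$. Group normal sequences $(\sigma_i)$ according to their descent sets $(\alpha_i)$. There are $\langle h_{\alpha_i},r_{\alpha_{i+1}}\rangle$ choices for $\sigma_{i+1}$. Therefore, for all $d\ge1$,
$$
\operatorname{tr}M_n^d=\operatorname{tr}T^d,\qquad b_{n,d}=\langle T^{d-1}p_1^n,p_1^n\rangle .
$$
The first identity shows that $M_n$ and $T$ have the same nonzero spectrum.

Use Möbius inversion for $r_\alpha$, and then apply $\sum_{\beta\models r}(-1)^{r-\ell(\beta)}h_\beta=e_r$ in each part. This gives
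$$
\sum_\alpha r_\alpha\otimes h_\alpha=\sum_\alpha(-1)^{n-\ell(\alpha)}h_\alpha\otimes \omega h_\alpha .
$$
The functions $f_\kappa=p_1^{\,n-w(\kappa)}\prod_i \frac{p_{\kappa_i+1}}{\kappa_i+1}$, for $\kappa\in\mathcal P_n$, form a basis in degree $n$. The specialization $p_1\mapsto1$, $p_{k+1}\mapsto(k+1)x_k$ sends $f_\kappa$ to $x^\kappa$ and $h_r$ to $h_r(x)$. Expanding $1/F$ as a geometric series, we see that the tensor above equals $\sum G_{\kappa\mu}\,f_\kappa\otimes\omega f_\mu$.

Finally, $\langle\omega f_\kappa,f_\mu\rangle=W_{\kappa\mu}$. So $T$ has matrix $GW$ in the orthogonal basis $(\omega f_\kappa)$. The element $\omega f_\varnothing=p_1^n$ has squared norm $n!$. ∎

## 4. Two Gaussian limits

For a power series $H(x,y)$, let $[H]$ be the matrix
$$
[H]_{\kappa\mu}=\sqrt{\kappa!\,\mu!}\;[x^\kappa y^\mu]H .
$$
Say that a matrix indexed by all partitions *has pivots* $(\pi_\kappa)$ if it equals $U\operatorname{diag}(\pi_\kappa)U^{\mathsf T}$, where $U_{\kappa\kappa}=1$, and $U_{\kappa\nu}=0$ unless $\nu=\kappa$ or $|\nu|<|\kappa|$. We use two observations.

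**(P)** Suppose that
$$
H=\varphi(x)\varphi(y)\exp\sum_k d_k\psi_k(x)\psi_k(y),
$$
where $\varphi(0)=1$ and $\psi_k$ is $x_k$ plus a formal linear combination of the $x_i$ with $i>k$. Then $[H]$ has pivots $d^\kappa$. To see this, expand the exponential and take $U_{\kappa\nu}=\sqrt{\kappa!/\nu!}\,[x^\kappa]\varphi\psi^\nu$.

**(E)** Fix $\varepsilon\in(0,1]$. Suppose that $H$ is entire in the variables $x_k,y_k$ $(k\le n)$, and that $|H|\le K^{1+\ell(\kappa)+\ell(\mu)}$ on the polydisc
$$
|x_k|\le\varepsilon4^{-k}\sqrt{\ell(\kappa)},\qquad |y_k|\le\varepsilon4^{-k}\sqrt{\ell(\mu)}.\tag{4}
$$
Then $|[H]_{\kappa\mu}|\le K_1^{1+|\kappa|+|\mu|}$, where $K_1$ depends only on $K$ and $\varepsilon$. This follows from Cauchy's inequality and $\kappa!\le\ell(\kappa)^{\ell(\kappa)}$.

Let $N=\operatorname{diag}(n^{-|\kappa|/2})_{\kappa\in\mathcal P_n}$.

**Proposition 6.** *For large $n$ there are real symmetric matrices $Q_n,B_n$ indexed by $\mathcal P_n$ with the following properties, where $Y_n=NQ_nN$.*

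1. *The matrix $(\zeta^n/n!)\,GW$ is similar to $Y_nB_n$. For $d\ge2$,*
$$
b_{n,d}=n!\,(n!\,\zeta^{-n})^{d-1}\bigl((Y_nB_n)^{d-2}Y_n\bigr)_{\varnothing\varnothing}.
$$
2. *The $(\kappa,\mu)$-entries of $Q_n$ and $B_n$ have modulus at most $K^{1+|\kappa|+|\mu|}$.*
3. *The matrices $Q_n$ and $B_n$ converge entrywise. Their limits have pivots $A\gamma^\kappa/c^\kappa$ and $e^{-1/2}c^\kappa$, respectively.*
4. *We have $(Q_n)_{\varnothing\varnothing}=A+O(1/n)$, $\ (Q_n)_{\varnothing,(1)}=O(n^{-1/2})$ and $(B_n)_{\varnothing\varnothing}=e^{-1/2}+O(1/n)$.*

*Proof.* **Step 1: the dominant pole.** Let $x,y$ range over the complex Banach space with norm $\|x\|=\sum_k2^{k+1}|x_k|$. Cauchy's inequality on $|u|=2$ gives $|h_r(x)|\le2^{-r}e^{2+\|x\|}$. So $F$ is holomorphic for $|z|<4$, and it is bounded when $|z|\le3$ and $x,y$ are bounded.

The function $F(z;0,0)=J_0(2\sqrt z)$ has exactly one zero in $|z|\le2$, namely the simple zero $\zeta$. By Rouché's theorem and the implicit function theorem, there is $\delta\in(0,1)$ such that the following hold for $\|x\|+\|y\|<2\delta$.

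- $F$ is uniformly bounded away from $0$ on $|z|=2$.
- $F$ has exactly one zero in $|z|<2$. It is simple, and we write it as $\zeta e^{-g(x,y)}$ with $g(0,0)=0$.
- Both $g$ and the value $a(x,y)$ of $-1/(z\partial_zF)$ at this zero are bounded holomorphic functions.

The residue theorem gives, uniformly,
$$
G_n(x,y)=\zeta^{-n}a(x,y)\,e^{ng(x,y)}+O(2^{-n}).\tag{5}
$$
Since $g$ is symmetric in $x$ and $y$, for $\|x\|+\|y\|\le\delta$ we have
$$
g(x,y)=L(x)+L(y)+q(x)+q(y)+\sum_{k,l\ge1}S_{kl}x_ky_l+O\bigl((\|x\|+\|y\|)^3\bigr).
$$
Here $q$ is a quadratic form, $S$ is symmetric, and $L(x)=\sum g_kx_k$ is a bounded linear form, so $g_k=O(2^k)$. All Taylor coefficients are real. Decrease $\delta$ so that $(\zeta/2)e^{\delta\|L\|}\le3/4$.

**Step 2: the Taylor coefficients.** For integers $\alpha,\beta\ge0$, the power series of the Bessel functions gives
$$
\Phi_{\alpha\beta}:=\sum_{r\ge\max(\alpha,\beta)}\frac{(-\zeta)^r}{(r-\alpha)!\,(r-\beta)!}=(-1)^\alpha s^{\alpha+\beta}J_{\alpha-\beta}.
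$$
In particular $\Phi_{00}=\Phi_{11}=0$ and $\Phi_{01}=\Phi_{10}=-1/A$. The leading $m\times m$ minor of $\Phi$ is $(-\zeta)^{m(m-1)/2}D_m$.

Let $\vartheta=z\partial_z$. Since $\partial h_r/\partial x_k=h_{r-k-1}$, at the point $(\zeta;0,0)$ we have
$$
\vartheta F=\Phi_{10},\quad \vartheta^2F=\Phi_{11},\quad F_{x_k}=\Phi_{k+1,0},\quad \vartheta F_{x_k}=\Phi_{k+1,1},\quad F_{x_ky_l}=\Phi_{k+1,l+1}.
$$
Thus $a(0,0)=A$. Differentiating $F(\zeta e^{-g};x,y)=0$ gives $g_k=\Phi_{k+1,0}/\Phi_{10}$, so $g_1=-sJ_2/J_1=-1$. A second differentiation gives
$$
\Phi_{10}S_{kl}=\Phi_{k+1,l+1}-\frac{\Phi_{k+1,1}\Phi_{0,l+1}+\Phi_{k+1,0}\Phi_{1,l+1}}{\Phi_{10}}.
$$
The right side is the Schur complement of the leading $2\times2$ block of $\Phi$. By Proposition 4, all leading minors of $S$ are nonzero. The ratio of the $k$th to the $(k-1)$st is
$$
d_k=-A(-\zeta)^{k+1}\frac{D_{k+2}}{D_{k+1}}=\frac{\gamma_k}{c_k}.
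$$
Gaussian elimination therefore gives $\sum S_{kl}x_ky_l=\sum_k d_k\psi_k(x)\psi_k(y)$, with $\psi_k$ as in (P).

**Step 3: the matrix $Q_n$.** Let $Q_n$ be the restriction to $\mathcal P_n$ of $[\mathcal Q_n]$, where
$$
\mathcal Q_n(x,y)=\zeta^n\,G_n\Bigl(\frac x{\sqrt n},\frac y{\sqrt n}\Bigr)\,e^{-\sqrt n\,(L(x)+L(y))}.
$$
Put $\tilde g=g-L(x)-L(y)$. For $\|x\|+\|y\|\le\delta\sqrt n$, equation (5) gives
$$
\mathcal Q_n(x,y)=a\Bigl(\frac x{\sqrt n},\frac y{\sqrt n}\Bigr)\exp\Bigl(n\,\tilde g\Bigl(\frac x{\sqrt n},\frac y{\sqrt n}\Bigr)\Bigr)+O\bigl((3/4)^n\bigr).\tag{6}
$$
In this region, therefore, $|\mathcal Q_n|\le Ke^{K(\|x\|^2+\|y\|^2)}$.

Take $\varepsilon=\delta/4$ and $\kappa,\mu\in\mathcal P_n$, and set the variables of index greater than $n$ to zero. On (4) we have $\|x\|\le\frac\delta2\sqrt{\ell(\kappa)}$ and $\|y\|\le\frac\delta2\sqrt{\ell(\mu)}$. So the polydisc lies in the region, and (E) proves assertion 2 for $Q_n$.

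By (6), uniformly on bounded sets,
$$
\mathcal Q_n\longrightarrow A\,e^{q(x)}e^{q(y)}\exp\sum_{k,l} S_{kl}x_ky_l .
$$
Step 2 and (P) prove assertion 3 for $Q_n$. Since $\tilde g$ has no constant or linear terms, (6) also proves assertion 4 for $Q_n$.

**Step 4: the matrix $B_n$.** Put $\eta_n(w)=n^w(n-w)!/n!$ for $0\le w\le n$, and $\eta_n(w)=0$ for $w>n$. For $w\le n$ we have
$$
\frac{n!}{(n-w)!}\ge(n!)^{w/n}\ge\Bigl(\frac ne\Bigr)^w,\qquad 0\le1-\frac1{\eta_n(w)}\le \frac{w^2}n.
$$
Hence, for all $w\ge0$,
$$
0\le\eta_n(w)\le9^w,\qquad|\eta_n(w)-1|\le9^w/n.\tag{7}
$$
Let $t=(t_k)$, where $t_k=g_kn^{(1-k)/2}$. Then $t_1=-1$, and $\sum_{k\ge2}9^{k+1}t_k^2=O(1/n)$ for large $n$. Let $B_n$ be the restriction to $\mathcal P_n$ of $[\mathcal B_n]$, where $\mathcal B_n$ is the polynomial
$$
\mathcal B_n(x,y)=\sum_\nu\eta_n(w(\nu))\,\frac{c^\nu}{\nu!}\,(x+t)^\nu(y+t)^\nu .
$$
By (7), both $|\mathcal B_n|$ and $n\,\bigl|\mathcal B_n-\exp\sum_kc_k(x_k+t_k)(y_k+t_k)\bigr|$ are at most
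$$
\exp\sum_k9^{k+1}\bigl(|x_k|^2+|y_k|^2+2t_k^2\bigr).
$$
On (4), this is at most $K^{1+\ell(\kappa)+\ell(\mu)}$, because $9<16$. So (E) proves assertion 2 for $B_n$. Taking $x=y=0$ proves assertion 4 for $B_n$.

The same estimate shows that, locally uniformly in any finite set of variables,
$$
\mathcal B_n\longrightarrow e^{-1/2}\,e^{x_1/2}e^{y_1/2}\exp\sum_kc_kx_ky_k .
$$
Now (P) proves assertion 3 for $B_n$.

**Step 5: the similarity.** Let $\Lambda=\operatorname{diag}(n^{-w(\kappa)/2})$, and put
$$
\hat G=\zeta^n\Lambda G\Lambda,\qquad 
\hat W=\frac1{n!}\Lambda^{-1}W\Lambda^{-1}=\operatorname{diag}\bigl(\eta_n(w(\nu))\,\nu!\,c^\nu\bigr).
$$
Then $\hat G\hat W=(\zeta^n/n!)\,\Lambda GW\Lambda^{-1}$.

For $\nu,\kappa\in\mathcal P_n$, put
$$
E_{\nu\kappa}=\frac1{\sqrt{\kappa!}}\,[x^\nu]\,x^\kappa e^{\sum_k t_kx_k}.
$$
This matrix is triangular and invertible, and $E_{\varnothing\kappa}=\delta_{\varnothing\kappa}$. By the definition of $\mathcal Q_n$, the entries of $\hat G$ are the coefficients of
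$$
e^{\sum_k t_k(x_k+y_k)}\;\mathcal Q_n\bigl((n^{-k/2}x_k)_k,\,(n^{-k/2}y_k)_k\bigr).
$$
Since $\mathcal P_n$ is closed under deleting parts, this says that $\hat G=EY_nE^{\mathsf T}$.

The binomial theorem gives $(x+t)^\nu/\nu!=\sum_\kappa E_{\nu\kappa}\,x^\kappa/\sqrt{\kappa!}$. Hence $B_n=E^{\mathsf T}\hat WE$, and so $E^{-1}\hat G\hat WE=Y_nB_n$. Finally,
$$
(\hat G\hat W)^{d-1}=E\,(Y_nB_n)^{d-2}\,Y_n\,E^{\mathsf T}\hat W .
$$
Taking the $(\varnothing,\varnothing)$-entry and using Lemma 5 completes the proof of assertion 1. ∎

## 5. Proof of Theorem 2

Put $X_n=NQ_nNB_n$ and $\theta_\kappa=C\gamma^\kappa$. By Lemma 5 and Proposition 6, the nonzero eigenvalues of $M_n$ are those of $X_n$ multiplied by $n!\,\zeta^{-n}$.

Fix $k\geq0$, and put
$$
\mathcal I_-=\{\kappa:|\kappa|<k\},\qquad \mathcal I_0=\{\kappa:|\kappa|=k\},\qquad \sigma=\sum_{\kappa\in\mathcal I_-}(k-|\kappa|).
$$
We claim that, locally uniformly in $z\in\mathbb C$,
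$$
n^{-\sigma}\det(1-zn^kX_n)\longrightarrow\prod_{\kappa\in\mathcal I_-}(-z\theta_\kappa)\prod_{\kappa\in\mathcal I_0}(1-z\theta_\kappa).\tag{8}
$$

**Expansion.** By the expansion in principal minors and Cauchy–Binet, the left side of (8) equals
$$
\sum_{\substack{V,V'\subseteq\mathcal P_n\\ \#V=\#V'}}(-z)^{\#V}\,n^{-(\chi(V)+\chi(V'))/2}\,\det Q_n[V,V']\,\det B_n[V',V],\tag{9}
$$
where
$$
\chi(V)=\sigma+\sum_{\kappa\in V}(|\kappa|-k)=\sum_{\kappa\in\mathcal I_-\setminus V}(k-|\kappa|)+\sum_{\kappa\in V,\ |\kappa|>k}(|\kappa|-k).
$$
Thus $\chi(V)\ge0$, with equality exactly when $\mathcal I_-\subseteq V\subseteq\mathcal I_-\cup\mathcal I_0$.

**Domination.** List $V$ in order of increasing size. Its $i$th element $\kappa$ satisfies $i\le2^{|\kappa|}$, so $(\#V)!\le\prod_{\kappa\in V}2^{|\kappa|}$. Expand the two determinants and apply assertion 2 of Proposition 6. For $z$ in a fixed compact set and $n\ge n_0$, the $(V,V')$-term of (9) then has modulus at most $f(V)f(V')$, where
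$$
f(V)=n_0^{-\chi(V)/2}\prod_{\kappa\in V}K^{1+|\kappa|}
$$
and $K$ does not depend on $n_0$. Summing over all finite sets of partitions gives
$$
\sum_Vf(V)=n_0^{-\sigma/2}\prod_\kappa\Bigl(1+K^{1+|\kappa|}\,n_0^{(k-|\kappa|)/2}\Bigr).
$$
This is finite if $\sqrt{n_0}>2K$. So we may pass to the limit termwise in (9), and only the terms with $\chi(V)=\chi(V')=0$ survive.

**The surviving terms.** Let $H=U\operatorname{diag}(\pi)U^{\mathsf T}$ have pivots $(\pi_\kappa)$. If $\chi(V)=0$, the rows of $U$ indexed by $V$ are supported in $V$, and $\det U[V,V]=1$. Hence, when $\chi(V)=\chi(V')=0$,
$$
\det H[V,V']=\delta_{VV'}\prod_{\kappa\in V}\pi_\kappa .
$$
By assertion 3, the pivots of $\lim Q_n$ and $\lim B_n$ at $\kappa$ have product $\theta_\kappa$. Summing over $V$ proves (8).

**Conclusion.** The zeros of the left side of (8) are the numbers $1/(n^k\lambda)$, where $\lambda$ runs through the nonzero eigenvalues of $X_n$ with algebraic multiplicity. By Proposition 4, the numbers $1/\theta_\kappa$ with $|\kappa|=k$ are simple real zeros of the right side.

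By Hurwitz's theorem, for large $n$ a small disc centred at $1/\theta_\kappa$ contains exactly one zero of the left side, counted with multiplicity. That zero is real, because the polynomial is real. So, for each fixed $\kappa$ and large $n$, the matrix $X_n$ has a simple real eigenvalue asymptotic to $\theta_\kappa n^{-|\kappa|}$. Different partitions give different eigenvalues for large $n$.

Now apply (8) with $k+1$ in place of $k$. For a small fixed $\varepsilon>0$ and large $n$, the disc $|z|\le\varepsilon$ contains exactly $\#\{\kappa:|\kappa|\le k\}$ zeros. The eigenvalues just found for $|\kappa|\le k$ account for all of them. Every other eigenvalue of $X_n$ therefore has modulus less than $\varepsilon^{-1}n^{-k-1}$. ∎

## 6. Proof of Theorem 1

Let $K\ge1$ be the constant in assertion 2 of Proposition 6, and let $\mathbf e$ be the basis vector indexed by $\varnothing$. Put
$$
Z=\operatorname{diag}\bigl((2K)^{|\kappa|}\bigr),\qquad Y=ZY_nZ,\qquad B=Z^{-1}B_nZ^{-1},\qquad X=YB=ZX_nZ^{-1}.
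$$
The matrix estimates below are in the Euclidean operator norm, which is at most the Hilbert–Schmidt norm.

We have $|B_{\kappa\mu}|\le K2^{-|\kappa|-|\mu|}$, so $B=O(1)$. We also have
$$
|Y_{\kappa\mu}|\le K\bigl(2K^2/\sqrt n\bigr)^{|\kappa|+|\mu|}.
$$
So the entries of $Y$ with $|\kappa|+|\mu|\ge2$ contribute $O(1/n)$ in norm. Assertion 4 handles the other three entries, and we obtain
$$
Y=A\,\mathbf e\mathbf e^{\mathsf T}+O(1/n).
$$
The matrix $\Pi=\mathbf e\mathbf e^{\mathsf T}B/B_{\varnothing\varnothing}$ is an idempotent of rank one and bounded norm. It satisfies $\Pi\mathbf e=\mathbf e$ and
$$
X=C\,\Pi+O(1/n).
$$

On the circle $|z-C|=C/2$, the resolvent
$$
(z-C\Pi)^{-1}=\frac{\Pi}{z-C}+\frac{1-\Pi}z
$$
is bounded uniformly in $n$. So the spectral projection $\Pi'$ of $X$ for the interior of this circle satisfies $\Pi'=\Pi+O(1/n)$. In particular it has rank one for large $n$. Writing $X\Pi'=\lambda\Pi'$, we get
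$$
\lambda=C+O(1/n),\qquad X-\lambda\Pi'=O(1/n).
$$
All other eigenvalues of $X$ are thus $O(1/n)$. Hence $\rho_n=n!\,\zeta^{-n}\lambda$, which is the first assertion.

For every $r\ge1$,
$$
X^r=\lambda^r\Pi'+(X-\lambda\Pi')^r=\lambda^r\bigl(\Pi+O(1/n)\bigr),
$$
with an implied constant independent of $r$. Therefore, uniformly in $d\ge2$,
$$
\mathbf e^{\mathsf T}X^{d-2}Y\mathbf e=\lambda^{d-2}\bigl(A+O(1/n)\bigr).
$$
Since $Z\mathbf e=\mathbf e$, assertion 1 of Proposition 6 gives
$$
b_{n,d}=n!\,\rho_n^{\,d-1}\,\frac{A+O(1/n)}{\lambda}=\sqrt e\;n!\,\rho_n^{\,d-1}\bigl(1+O(1/n)\bigr).\qquad∎
$$
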